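\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\operatorname{proj}}
\newcommand{\Hr}{H_{\mathrm{row}}}
\newcommand{\Hc}{H_{\mathrm{col}}}

\begin{document}

\title[Projections of self-affine carpets]{A short proof of the projection theorem for self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferguson, Jordan and Shmerkin proved that a Gatzouras-Lalley or Bara\'nski carpet $\Lambda$ of irrational type projects onto a set of Hausdorff dimension $\min(\dim_H\Lambda,1)$ in every non-principal direction. We give a short, elementary proof of this theorem. A supermartingale inequality for collision probabilities replaces both the tree construction of the original proof and the entropy and ergodic theory of the later ones.
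\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\p_\theta$ be the orthogonal projection of the plane onto the line at angle $\theta$ to the horizontal axis. Marstrand \cite{Marstrand} showed that every Borel set $\Lambda\subset\R^2$ satisfies
\begin{equation}\label{marstrand}
\dim_H(\p_\theta\Lambda)=\min(\dim_H\Lambda,1)
\end{equation}
for almost all $\theta$. His theorem says nothing about any given direction, but for sets of dynamical origin one can hope to list the exceptions. This was done by Moreira \cite{Moreira} for products of certain non-linear Cantor sets, and by Peres and Shmerkin \cite{PS} for products of self-similar sets under an irrationality assumption. Ferguson, Jordan and Shmerkin \cite{FJS} then treated two classes of \textbf{self-affine carpets}, both containing the carpets of Bedford \cite{Bedford} and McMullen \cite{McMullen}. The aim of this note is to prove their theorem in a simpler way.

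Several other approaches are now available, and they also apply to measures. Using the CP-chains and local entropy averages of Hochman and Shmerkin \cite{HS}, Ferguson, Fraser and Sahlsten \cite{FFS} handled Bernoulli measures on Bedford-McMullen carpets, and Almarza \cite{Almarza} handled Gibbs measures. B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} treated strongly separated diagonal self-affine measures by way of their scaling sceneries. Py\"or\"al\"a \cite{Pyorala} removed the separation assumption, combining local entropy averages with a Ledrappier-Young formula and the ergodic theory of suspension flows. For sums of $\times m$- and $\times n$-invariant sets, Glasscock, Moreira and Richter \cite{GMR} found a combinatorial proof based on a regularity theorem for trees. None of these tools is needed below.

We now describe the carpets. Write $I=[0,1]$. Let $D$ be a non-empty finite set, and for $e\in D$ let
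\[
S_e(x,y)=(f_e(x),g_e(y))=(a_ex+c_e,\ b_ey+d_e),\qquad 0<a_e,b_e<1,
\]
be a map sending $I^2$ into itself. The \textbf{attractor} of this system is the unique non-empty compact set with $\Lambda=\bigcup_{e}S_e(\Lambda)$. We say that the system is \textbf{arranged in rows} if, for all distinct $e,e'\in D$, either $g_e(I)$ and $g_{e'}(I)$ have disjoint interiors, or $g_e=g_{e'}$ and $f_e(I)$ and $f_{e'}(I)$ have disjoint interiors. In the second case $e$ and $e'$ lie in the same \textbf{row}. Columns are defined by exchanging the two coordinates.

A \textbf{Gatzouras-Lalley system} \cite{GL} is one which is arranged in rows and has $a_e<b_e$ for all $e$. In a \textbf{Bara\'nski system} \cite{Baranski}, the square is cut into a grid by finitely many horizontal and vertical lines, and the rectangles $S_e(I^2)$ are distinct cells of the grid. Such a system is arranged both in rows and in columns. A system of either kind is of \textbf{irrational type} if one of the following holds:
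\begin{enumerate}
\item $\log a_e/\log b_e\notin\Q$ for some $e\in D$.
\item $\log a_e/\log b_{e'}\notin\Q$ for some $e,e'\in D$, and the function $e\mapsto\log a_e/\log b_e$ is not constant.
\end{enumerate}
These are the conditions of \cite{FJS}, where in the Bara\'nski case only occupied rows and columns of the grid are to be counted; Remark \ref{empty} shows that this reading is necessary.

\begin{thm}[Ferguson, Jordan and Shmerkin]\label{main}
If $\Lambda$ is the attractor of a Gatzouras-Lalley or Bara\'nski system of irrational type, then \eqref{marstrand} holds for every $\theta\in(0,\pi)\setminus\{\pi/2\}$.
\end{thm}

As in \cite{FJS}, the heart of the matter is the \textbf{homogeneous uniform fibre} case. This is a Gatzouras-Lalley system with $m$ rows of $n$ maps each, of the form
\[
S_{ij}(x,y)=(f_{ij}(x),g_i(y))=(ax+c_{ij},\ by+d_i),\qquad 1\le i\le m,\quad 1\le j\le n,
\]
where $0<a<b<1$. To such a system we attach the number
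\begin{equation}\label{gamma}
\gamma=\frac{\log m}{\log(1/b)}+\frac{\log n}{\log(1/a)}.
\end{equation}

\begin{prop}\label{keyprop}
Let $\Lambda$ be the attractor of a homogeneous uniform fibre system with $\log a/\log b\notin\Q$. Then $\dim_H(\p_\theta\Lambda)\ge\min(\gamma,1)$ for every $\theta\in(0,\pi)\setminus\{\pi/2\}$.
\end{prop}

We keep the overall plan of \cite{PS,FJS}. When we zoom in on the carpet, the direction of projection moves by an irrational rotation, so a single-scale form of Marstrand's theorem can be applied on average over the scales. The difficulty is that the picture seen at one scale depends on the rows chosen at much earlier scales. In \cite{FJS} one selects at each scale a subfamily of rectangles with separated projections. Each selection affects the later ones, and most of the proof goes into keeping track of good angles and good words.

We make no selection. We take a uniformly random point of the carpet and record, at each scale, the probability that an independent resampling of the current block of digits projects close to it. Lemma \ref{chain} converts a bound on the arithmetic mean of these collision probabilities into a bound on Hausdorff dimension. So only their expectations have to be estimated, and the dependence on earlier rows is simply averaged out.

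Lemma \ref{chain} is an elementary relative of the local entropy averages of \cite{HS}. Collision probabilities, in the form of correlation sums, were used for convolutions of Cantor measures by Nazarov, Peres and Shmerkin \cite{NPS}. Lemma \ref{marst} is Kaufman's proof \cite{Kaufman} of Marstrand's theorem, carried out at one scale. The reduction of Theorem \ref{main} to Proposition \ref{keyprop} is a streamlined version of \cite[Section 4]{FJS}. Apart from textbook facts, the only results we quote are the formulae for $\dim_H\Lambda$ from \cite{GL,Baranski}, which \cite{FJS} also uses.

The two lemmas are proved in Section \ref{sec:lemmas}, Proposition \ref{keyprop} in Section \ref{sec:keyprop}, and Theorem \ref{main} in Section \ref{sec:main}. We write $\mathcal{L}$ for Lebesgue measure. The plane carries the maximum norm, and $B(z,r)$ is a closed ball.

\section{A discrete projection estimate and a dimension bound}\label{sec:lemmas}

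Fix $0<a<1$, $t\neq0$ and $K\ge1$, and put
\[
\Pi_u(x,y)=ta^{-u}x+y,\qquad u\in[0,1].
\]
For a vector $v\in\R^2$ and a scale $0<\rho<1$, let
\[
J(v)=\{u\in[0,1]:|\Pi_u v|\le4K\rho\}.
\]
Since $u\mapsto\Pi_uv$ is monotone, $J(v)$ is an interval, possibly empty.

\begin{lemma}\label{marst}
Let $A>0$ and $0<s<\min(\gamma,1)$. Suppose that $\mu$ is a probability measure on $\R^2$ with $\mu(B(z,r))\le Ar^\gamma$ for all $z\in\R^2$ and $\rho\le r\le1$. Then
\[
\iint\mathcal{L}(J(z-z'))\,d\mu(z)\,d\mu(z')\le C\rho^s,
\]
where $C>0$ depends only on $a,t,K,A,\gamma$ and $s$.
\end{lemma}

\begin{proof}
The constants $C_1,C_2$ below depend only on $a,t,K$. Let $v=(x,y)$ and $v_\rho=\max(|x|,|y|,\rho)$. The derivative of $u\mapsto\Pi_uv$ has absolute value at least $|tx|\log(1/a)$, and $\mathcal{L}(J(v))\le1$, so
\[
\mathcal{L}(J(v))\le C_1\rho/\max(|x|,\rho).
\]
If $J(v)$ is non-empty, then $|y|\le|tx|/a+4K\rho$, and hence $v_\rho\le C_2\max(|x|,\rho)$. In all cases, therefore,
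\[
\mathcal{L}(J(v))\le C_1C_2\,\rho/v_\rho\le C_1C_2\,\rho^s v_\rho^{-s}.
\]
It remains to note that for every $z$,
\[
\int(z-z')_\rho^{-s}\,d\mu(z')\le1+\int_\rho^1sr^{-s-1}\mu(B(z,r))\,dr\le1+\frac{As}{\gamma-s}.\qedhere
\]
\end{proof}

The next lemma combines information from different scales. It assumes no separation of any kind.

\begin{lemma}\label{chain}
Let $W$ be a random variable with values in a compact set $X\subset\R$, and let $\F_0\subset\F_1\subset\cdots$ be finite $\sigma$-algebras. Suppose that for each $k\ge1$ there is an $\F_k$-measurable random variable $W_k$ with $|W-W_k|\le K\rho^k$. For $k\ge0$, let $\nu_k$ be the conditional distribution of $W_{k+1}$ given $\F_k$, and define the \textbf{collision probability}
\[
q_k=\nu_k\big(B(W_{k+1},4K\rho^{k+1})\big).
\]
If $0<\lambda<1$ and $\limsup_{M\to\infty}\frac1M\sum_{k<M}q_k<\lambda$ almost surely, then $\dim_HX\ge\log\lambda/\log\rho$.
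\end{lemma}

\begin{proof}
Each $q_k$ is $\F_{k+1}$-measurable and almost surely positive. Fix $x\in\R$, and let $U_k$ be the event that $W_{k+1}\in B(x,2K\rho^{k+1})$. On $U_k$ this ball lies inside $B(W_{k+1},4K\rho^{k+1})$, so $q_k\ge\Prob(U_k\mid\F_k)$ there. It follows that $\E(\mathbf{1}_{U_k}/q_k\mid\F_k)\le1$, and by successive conditioning
\begin{equation}\label{super}
\E\prod_{k<M}\frac{\mathbf{1}_{U_k}}{q_k}\le1\qquad\text{for all }M\ge1.
\end{equation}

Choose $M_0$ so that the event
\[
G=\Big\{\frac1M\sum_{k<M}q_k\le\lambda\ \text{ for all }M\ge M_0\Big\},
\]
which does not depend on $x$, has positive probability. Let $M\ge M_0$. On $G$ we have $\prod_{k<M}q_k\le\lambda^M$, by the inequality of arithmetic and geometric means. If $|W-x|\le\rho^M$, then $U_0,\dots,U_{M-1}$ all occur. So \eqref{super} gives
\[
\Prob\big(G\cap\{W\in B(x,\rho^M)\}\big)\le\lambda^M.
\]
Thus $\Prob(G\cap\{W\in\cdot\,\})$ is a non-zero measure on $X$ which gives mass $O(r^{\log\lambda/\log\rho})$ to every ball of radius $r$. The mass distribution principle \cite[Chapter 4]{Falconer} finishes the proof.
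\end{proof}

\section{Proof of Proposition \ref{keyprop}}\label{sec:keyprop}

We may assume that $\gamma>0$. Fix $0<s<\min(\gamma,1)$, and put $t=\cot\theta\neq0$ and $K=1+|t|a^{-2}$. The set $\p_\theta\Lambda$ is similar to $\Pi_0\Lambda$, so it is enough to show that $\dim_H\Pi_0\Lambda\ge s$.

Write $b=a^\kappa$, so that $\kappa\in(0,1)$ is irrational. Let $N$ be a large integer, and set
\[
\rho=b^N,\qquad\ell_k=\lfloor kN\kappa\rfloor,\qquad u_k=kN\kappa-\ell_k,\qquad L=\ell_1.
\]
Thus $kN$ vertical digits and $\ell_k$ horizontal digits locate a point to within about $\rho^k$. More precisely,
\begin{equation}\label{scales}
a^{\ell_k}=a^{-u_k}\rho^k,\qquad\ell_k+L\le\ell_{k+1}\le(k+1)N.
\end{equation}

\subsection*{A single scale}
For words $\xi\in\{1,\dots,m\}^L$, $\eta\in\{1,\dots,n\}^L$ and $\sigma\in\{1,\dots,m\}^N$, with letters indexed from $0$, let
\[
z(\xi,\eta,\sigma)=\Big(\sum_{l<L}a^lc_{\xi_l\eta_l},\ \sum_{l<N}b^ld_{\sigma_l}\Big).
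\]
Let $\mu_\xi$ be the distribution of this point when $\xi$ is fixed and $(\eta,\sigma)$ is chosen uniformly.

Given $\rho\le r\le1$, let $h$ and $h'$ be the largest integers with $a^h\ge r$ and $b^{h'}\ge r$. Then $h\le L$ and $h'\le N$, and $z(\xi,\eta,\sigma)$ lies in the rectangle
\[
f_{\xi_0\eta_0}\cdots f_{\xi_{h-1}\eta_{h-1}}(I)\times g_{\sigma_0}\cdots g_{\sigma_{h'-1}}(I).
\]
For fixed $\xi$, the $n^h$ possible first factors have disjoint interiors and length at least $r$. The same is true of the $m^{h'}$ possible second factors. A ball of radius $r$ therefore meets at most $16$ of these equally likely rectangles, and its $\mu_\xi$-measure is at most $16n^{-h}m^{-h'}\le16mn\,r^\gamma$.

So Lemma \ref{marst} applies to every $\mu_\xi$, with a constant $C$ independent of $\xi$ and $N$. Define
\[
F(u)=m^{-L}\sum_\xi(\mu_\xi\times\mu_\xi)\{(z,z'):|\Pi_u(z-z')|\le4K\rho\}.
\]
This is a finite linear combination of indicator functions of the intervals $J(z-z')$, and the lemma gives
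\begin{equation}\label{meanF}
\int_0^1F(u)\,du\le C\rho^s.
\end{equation}

\subsection*{A random point}
Let $(i_l,j_l)$, $l\ge0$, be independent and uniformly distributed in $\{1,\dots,m\}\times\{1,\dots,n\}$. Then
\[
W=t\sum_{l\ge0}a^lc_{i_lj_l}+\sum_{l\ge0}b^ld_{i_l}
\]
takes values in $\Pi_0\Lambda$. Let $\F_k$ be generated by the $i_l$ with $l<kN$ and the $j_l$ with $l<\ell_k$. For $k\ge0$ put
\[
W_{k+1}=t\sum_{l<\ell_k+L}a^lc_{i_lj_l}+\sum_{l<(k+1)N}b^ld_{i_l}.
\]
By \eqref{scales}, $W_{k+1}$ is $\F_{k+1}$-measurable and
\[
|W-W_{k+1}|\le|t|a^{\ell_k+L}+\rho^{k+1}\le K\rho^{k+1}.
\]
We are now in the setting of Lemma \ref{chain}. To compute the collision probabilities, consider the blocks
\[
\xi^k=(i_l)_{\ell_k\le l<\ell_k+L},\qquad\eta^k=(j_l)_{\ell_k\le l<\ell_k+L},\qquad\sigma^k=(i_l)_{kN\le l<(k+1)N},
\]
and let $Z_k=z(\xi^k,\eta^k,\sigma^k)$. By \eqref{scales} again, $W_{k+1}$ is the sum of $\rho^k\,\Pi_{u_k}Z_k$ and an $\F_k$-measurable term.

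Since $\kappa<1$, there is $k_0$ such that $\ell_k+L\le kN$ for all $k\ge k_0$. For these $k$, the word $\xi^k$ is $\F_k$-measurable, while $(\eta^k,\sigma^k)$ is uniformly distributed and independent of $\F_k$. Hence the conditional distribution of $Z_k$ given $\F_k$ is $\mu_{\xi^k}$, and
\begin{equation}\label{qk}
q_k=\mu_{\xi^k}\{z':|\Pi_{u_k}(Z_k-z')|\le4K\rho\}.
\end{equation}
As $\xi^k$ is uniformly distributed, $\E q_k=F(u_k)$ for $k\ge k_0$.

\subsection*{Averaging over the scales}
Let $Q_M=\sum_{k_0\le k<M}q_k$. The sequence $(u_k)$ is an orbit of the rotation by the irrational number $N\kappa$, and $F$ is a step function. So Weyl's equidistribution theorem gives $\E Q_M/M\to\int_0^1F$.

By \eqref{qk}, for $k\ge k_0$ the variable $q_k\in[0,1]$ depends only on the pairs $(i_l,j_l)$ with
\[
l\in[\ell_k,\ell_k+L)\cup[kN,(k+1)N).
\]
There are at most $2N$ such $l$, and each $l$ occurs for at most two values of $k$. Thus $q_k$ is correlated with at most $2N$ of the other terms, and the variance of $Q_M$ is at most $(2N+1)M$. Chebyshev's inequality and the Borel-Cantelli lemma show that almost surely $(Q_M-\E Q_M)/M\to0$ as $M$ runs through the perfect squares. The terms are bounded, so the same holds as $M$ runs through all integers. By \eqref{meanF},
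\[
\lim_{M\to\infty}\frac1M\sum_{k<M}q_k=\int_0^1F(u)\,du\le C\rho^s\qquad\text{almost surely}.
\]
For large $N$ we may apply Lemma \ref{chain} with $\lambda=2C\rho^s<1$, and we obtain
\[
\dim_H\Pi_0\Lambda\ge s-\frac{\log(2C)}{N\log(1/b)}.
\]
Letting $N\to\infty$ completes the proof. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\Lambda$ be as in the theorem. For a probability vector $\mathbf{p}=(p_e)_{e\in D}$, write
\[
\chi_x=-\sum_ep_e\log a_e,\qquad\chi_y=-\sum_ep_e\log b_e,\qquad H=-\sum_ep_e\log p_e.
\]
Let $\Hr$ be the entropy of the vector listing the total weight of each row. In the Bara\'nski case, define $\Hc$ in the same way from the columns. Set
\[
\Delta(\mathbf{p})=\begin{cases}\Hr/\chi_y+(H-\Hr)/\chi_x&\text{if }\chi_x\ge\chi_y,\\ \Hc/\chi_x+(H-\Hc)/\chi_y&\text{if }\chi_x<\chi_y.\end{cases}
\]
For a Gatzouras-Lalley system only the first case occurs. The two expressions agree when $\chi_x=\chi_y$, so $\Delta$ is continuous. Gatzouras and Lalley \cite{GL} and Bara\'nski \cite{Baranski} proved, for their respective classes, that
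\begin{equation}\label{dimformula}
\dim_H\Lambda=\max_{\mathbf{p}}\Delta(\mathbf{p}).
\end{equation}
(In \cite{FJS}, Bara\'nski's formula is quoted with the larger of the two expressions in place of $\Delta$. This is the same thing, because $H\le\Hr+\Hc$.)

We call $\mathbf{p}$ \textbf{rational} if all its entries are rational, and we write $R(\mathbf{p})=\chi_x/\chi_y$.

\begin{lemma}\label{dense}
The rational $\mathbf{p}$ with $R(\mathbf{p})\notin\Q$ are dense among all probability vectors.
\end{lemma}

\begin{proof}
We first find one such vector $\mathbf{p}^*$. Let $r_e=\log a_e/\log b_e$. If some $r_e$ is irrational, take the point mass at $e$. Otherwise condition (2) holds, so the $r_e$ are not all equal, and there are $e,e'$ for which $\beta=\log b_e/\log b_{e'}$ is irrational. We may assume that $r_e\neq r_{e'}$. Indeed, if $r_e=r_{e'}$, pick $e''$ with $r_{e''}\ne r_e$; then $\log b_{e''}$ is incommensurable with at least one of $\log b_e$ and $\log b_{e'}$, and we use that pair instead. Let $\mathbf{p}^*$ give weight $1/2$ to each of $e$ and $e'$. Then
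\[
R(\mathbf{p}^*)=r_e+\frac{r_{e'}-r_e}{\beta+1}\notin\Q.
\]

Now let $\mathbf{p}$ be any rational probability vector. The function $\phi(u)=R((1-u)\mathbf{p}+u\mathbf{p}^*)$ is a quotient of two positive affine functions on $[0,1]$. If it took rational values at three rational points, it would be either a rational constant or a M\"obius map with rational coefficients, and $\phi(1)$ would be rational. So $\phi(u)\notin\Q$ for all but at most two rational $u\in[0,1]$, and we can take $u$ as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Projections are Lipschitz, so $\dim_H(\p_\theta\Lambda)\le\min(\dim_H\Lambda,1)$. By \eqref{dimformula}, Lemma \ref{dense} and the continuity of $\Delta$, it remains to prove that
\begin{equation}\label{goal}
\dim_H(\p_\theta\Lambda)\ge\min(\Delta(\mathbf{p}),1)
\end{equation}
for every rational $\mathbf{p}$ with $R(\mathbf{p})\notin\Q$. For such a vector $\chi_x\neq\chi_y$. We may assume that $\chi_x>\chi_y$. This is automatic for a Gatzouras-Lalley system, and for a Bara\'nski system we can exchange the coordinates, which permutes the non-principal directions.

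Let $k$ be a positive integer such that every $kp_e$ is an integer. Let $T$ be the set of words $w\in D^k$ in which each letter $e$ appears exactly $kp_e$ times. The maps $S_w=S_{w_1}\circ\cdots\circ S_{w_k}$, $w\in T$, have an attractor contained in $\Lambda$. They all contract horizontally by $a=\exp(-k\chi_x)$ and vertically by $b=\exp(-k\chi_y)$. In particular $a<b$ and $\log a/\log b=R(\mathbf{p})\notin\Q$.

This new system is arranged in rows, the row of a word being the sequence of rows of its letters. To see this, compare two words at the first place where their row sequences differ or, if there is none, at the first place where their letters differ. Permuting the $k$ positions preserves $T$ and acts transitively on its rows. Hence the $m$ rows all contain the same number $n$ of words, and we have a homogeneous uniform fibre system.

Both $m$ and $mn=|T|$ are multinomial coefficients, and Stirling's formula gives
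\[
\log m=k\Hr+o(k),\qquad\log(mn)=kH+o(k).
\]
The number $\gamma$ in \eqref{gamma} therefore tends to $\Delta(\mathbf{p})$ as $k\to\infty$, and \eqref{goal} follows from Proposition \ref{keyprop}.
\end{proof}

\begin{rem}\label{empty}
For Bara\'nski systems, condition (2) is phrased in \cite{FJS} in terms of the width and height of an unchosen cell of the grid. That cell must be understood to lie in an occupied row and an occupied column, as in our formulation, since otherwise the statement is false. For example, take the column widths and the row heights both to be $\frac14,\frac13,\frac16,\frac1{16},\frac18,\frac1{16}$, and choose the cells indexed by $\{1,4,6\}^2$. The ratio $\log a_e/\log b_e$ is not constant, and the unchosen cell $(2,1)$ has the irrational ratio $\log3/\log4$. But $\Lambda=C_{1/4}\times C_{1/4}$, where $C_{1/4}$ is the middle-half Cantor set. So $\dim_H\Lambda=1$, while $\p_{\pi/4}\Lambda$ is similar to $C_{1/4}+C_{1/4}$ and has dimension $\log3/\log4$.
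\end{rem}

\end{document}
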